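\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{oss}{{\bf Remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{On the non-uniqueness of $L^2$-valued thermodynamic entropy solutions for a hyperbolic system with boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marchesani and Olla obtained finite energy solutions of the isothermal elasticity equations under a boundary tension as vanishing viscosity limits, and conjectured that they are unique. We show that the conjecture fails for \emph{every} stress law covered by their theorem, however close to linear, and for every boundary tension. For a set of initial data dense in $L^2$, their construction produces a continuum of distinct solutions. The data can be taken with bounded strain and a single logarithmic singularity in the velocity. The proof rests on an unstable, discretely self-similar pattern of shocks and rarefactions for the piecewise linear material that governs large amplitudes.

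\medskip\noindent
Keywords: $p$-system, vanishing viscosity, non-uniqueness, strong traces, bimodular elasticity, Clausius inequality.\\
Mathematics Subject Classification numbers: 35L65, 35L67, 35A02
\end{abstract}

\section{Introduction}

Vanishing viscosity selects a unique solution of a strictly hyperbolic system when the data have small total variation \cite{BB}. For large data, compensated compactness gives convergence only along subsequences. We study the question of uniqueness for an elastic bar with strain $r$, momentum $p$ and tension $\tau(r)$, clamped at one end and pulled at the other:
\begin{equation}\label{eq:sys}
\begin{cases} r_t-p_x=0\\ p_t-\tau(r)_x=0\end{cases}
\qquad p(t,0)=0,\quad \tau(r(t,1))=\bar\tau(t),
\end{equation}
on $Q_T=[0,T]\times[0,1]$. We write $u=(r,p)$, and $u_0$ for the initial datum. The density of free energy is
\[
E(u)=\frac{p^2}{2}+\int_0^r\tau .
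\]

Marchesani and Olla \cite{MO} solve \eqref{eq:sys} for $u_0\in L^2$ by letting $\delta\to0$ in
\begin{equation}\label{eq:visc}
\begin{cases} r^\delta_t-p^\delta_x=\delta r^\delta_{xx}\\ p^\delta_t-\tau(r^\delta)_x=\delta p^\delta_{xx}\end{cases}
\qquad
\begin{aligned} &p^\delta(t,0)=r_x^\delta(t,0)=p_x^\delta(t,1)=0,\\ &\tau(r^\delta(t,1))=\bar\tau(t).\end{aligned}
\end{equation}
The limits, called \emph{thermodynamic entropy solutions}, satisfy the local Lax condition and the Clausius inequality
\begin{equation}\label{eq:clausius}
\int_0^1\big(E(u(t))-E(u_0)\big)dx\le \big[\bar\tau L\big]_0^t-\int_0^t\bar\tau' L\,ds,
\qquad L(t)=\int_0^1r(t,x)\,dx .
\end{equation}
Their uniqueness is conjectured in \cite{MO}. We prove that, under exactly the assumptions of \cite{MO}, there is a continuum of such limits for a dense set of data.

For systems of two equations, small $BV$ solutions are unique among bounded solutions with a strong trace property \cite{CKV}, and uniqueness is known for the Glimm--Lax construction with small Sobolev data \cite{CFK}. In the opposite direction, convex integration gives non-unique continuous solutions of certain systems \cite{CVY}. For the $p$-system it gives non-unique solutions satisfying the energy inequality. This is due to Krupa \cite{Kr} for a particular non-convex law, and to Lorent and Peng \cite{LP} for a class including genuinely nonlinear laws. These two works impose a single entropy and do not produce viscosity limits; as noted in \cite{LP}, the small solutions built there violate another convex entropy inequality. Amplification of small waves by large shocks was used by Bressan, Chen and Zhang \cite{BCZ} for approximate solutions with modified wave speeds. The idea of deducing non-uniqueness from an unstable self-similar solution is familiar from incompressible fluids \cite{JS}.

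\subsection{Physical mechanism}

At large amplitude, a convex stress with bounded slope looks piecewise linear. It has a \emph{soft} phase $r<0$ and a \emph{stiff} phase $r>0$, as in the bimodular media of \cite{MM}. Waves of the two families interact only where their superposition changes the phase. The initial datum can therefore supply infinitely many wave packets which arrive undisturbed at prescribed places.

We arrange them in stages of geometrically growing size. In each stage a shock turns the position of a pulse into the width of a plateau. A train of shocks and rarefactions then flattens and widens the plateau, whose rear edge fixes the position of the next pulse. A long train amplifies displacements by much more than the ratio of the scales, whatever the contrast between the phases. Infinitely many stages precede any positive time, so perturbations that vanish with $\delta$ have a visible effect.

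The hydrodynamic limit of \cite{MO2} concentrates on weak solutions satisfying \eqref{eq:clausius}. By our result, neither this property nor being a limit of \eqref{eq:visc} identifies the solution for general $L^2$ profiles.

\section{Hyperbolic system and the non-uniqueness of weak solutions}

Throughout, $\bar\tau$ is smooth and eventually constant, and $\tau\in C^3(\R)$ satisfies
\begin{itemize}
\item[($\tau$-i)] $0<\inf\tau'\le\sup\tau'<\infty$;
\item[($\tau$-ii)] $\tau''$ has no zero;
\item[($\tau$-iii)] $\tau'',\tau'''\in L^2(\R)\cap L^\infty(\R)$.
\end{itemize}
A \emph{regularisation} of $u_0\in L^2(0,1)$ is a family $u_0^\delta\in C^\infty([0,1])$ which satisfies the boundary conditions of \eqref{eq:visc} at $t=0$, converges to $u_0$ in $L^2$, and has $\|u_0^\delta\|_{L^2}+\sqrt\delta\,\|\partial_xu_0^\delta\|_{L^2}$ bounded. The existence result is the following.

\begin{theorem}[{\cite[Theorems 2.1, 3.1 and Section 4]{MO}}]\label{th:MO}
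For every regularisation, \eqref{eq:visc} has classical solutions $u^\delta$, and
\[
\sup_t\|u^\delta(t)\|_{L^2}^2+\delta\iint_{Q_T}|u^\delta_x|^2\le C .
\]
Every sequence $\delta\to0$ has a subsequence along which $u^\delta$ converges in $L^s(Q_T)$, $1\le s<2$, to a thermodynamic entropy solution of \eqref{eq:sys} with datum $u_0$.
\end{theorem}

Our main result shows that the limit depends on the subsequence.

\begin{theorem}\label{th:main}
Let $\tau$ and $\bar\tau$ be as above and $T>0$. Let $\hat u_0\in L^2(0,1)$, $x_0\in(0,1)$ and $\epsilon>0$. There are $u_0\in L^2(0,1)$ and a regularisation of $u_0$ such that:
\begin{itemize}
\item[(i)] $\|u_0-\hat u_0\|_{L^2}<\epsilon$, and $u_0=\hat u_0$ outside an interval of length less than $\epsilon$ centred at $x_0$;
\item[(ii)] on that interval $r_0$ and $p_0-C\log|x-x_0|$ are bounded, for some constant $C$;
\item[(iii)] the solutions $u^\delta$ of \eqref{eq:visc} have continuum many limit points in $L^1(Q_T)$ as $\delta\to0$.
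\end{itemize}
In particular, the data having a continuum of thermodynamic entropy solutions are dense in $L^2(0,1)$.
\end{theorem}

\begin{oss}
The regularisation is constructed together with $u_0$; it is not the convolution of $u_0$ with a prescribed kernel. The proof uses the logarithmic singularity, and we make no claim for bounded data.
\end{oss}

We may change the signs of $r,p,\tau,\bar\tau$, add a constant to $\tau$ and $\bar\tau$, and rescale $t,p,\delta$. So we assume that $\tau(0)=0$ and that the sound speed $c=\sqrt{\tau'}$ satisfies
\[
c'>0,\qquad c(-\infty)=k\in(0,1),\qquad c(+\infty)=1 .
\]
We set
\[
k_\pm=\frac{1\pm k}{2},\qquad \Gamma=\frac{k_+^2}{k}=1+\frac{k_-^2}{k}>1 .
\]
With $z(r)=\int_0^rc$, the Riemann invariants are
\[
a=z(r)-p,\qquad b=-z(r)-p .
\]
They travel with speeds $c$ and $-c$ respectively, and $r$ has the sign of $a-b$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

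\section{Viscous limits and entropy estimates}

An entropy $\eta$ and its flux $q=q[\eta]$ solve $\eta_r+q_p=0$, $c^2\eta_p+q_r=0$. Thus $q[r]=-p$, $q[p]=-\tau$ and $q[E]=-p\tau$. We call $\eta$ \emph{regular} if it is $C^2$ with bounded first and second derivatives. We need some entropies supported in half-planes, of the kind used in \cite{Sh,PT}.

Write $\eta=P+Q$, $q=c(P-Q)$ and $\omega=c'/2c\in L^1\cap L^\infty$. The equations become
\[
P_r+cP_p=\omega(Q-P),\qquad Q_r-cQ_p=\omega(P-Q).
\]
Prescribe $P=f(a)$, $Q=0$ at $r=r_*\in[-\infty,\infty)$. Iteration along characteristics gives $P=\sum_{n\text{ even}}I_n$ and $Q=\sum_{n\text{ odd}}I_n$, where
\begin{equation}\label{eq:series}
I_n=\sqrt{\frac{c(r_*)}{c(r)}}\int_{r_*}^r\int_{r_*}^{\rho_1}\!\!\cdots\int_{r_*}^{\rho_{n-1}}
f(a-s_n)\prod_{i=1}^n\omega(\rho_i)\,d\rho_n\cdots d\rho_1 ,
\end{equation}
\[
\frac{s_n}{2}=\begin{cases} z(\rho_1)-z(\rho_2)+\dots-z(\rho_n),& n\text{ even},\\
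z(r)-z(\rho_1)+\dots-z(\rho_n),& n\text{ odd}.\end{cases}
\]
The total weight of the $n$-th term is at most $C\|\omega\|_{L^1}^n/n!$.

For $r_*=-\infty$ this reads
\[
P=\int f(a-s)\,\pi_r^+(ds),\qquad Q=\int f(a-s)\,\pi_r^-(ds),
\]
where $\pi_r^\pm$ are nonnegative measures on $[0,\infty)$ of masses $\frac12(1\pm k/c(r))$. The measure $\pi_r^+$ has an atom $\sqrt{k/c(r)}$ at $0$. Apart from it, both measures have densities bounded uniformly in $r$, as one sees by integrating first in $\rho_1$. Since $\omega>0$, $\pi_r^-$ charges every interval $(0,\eps)$.

Let $A$ be the entropy obtained from $f(s)=s_+$, and let $B(r,p)=A(r,-p)$, with flux $-q[A](r,-p)$. For any entropy we write $\eta_\xi(r,p)=\eta(r,p+\xi)$, and we translate the flux in the same way. This replaces $(a,b)$ by $(a-\xi,b-\xi)$.

\begin{lem}\label{lem:AB}
The pairs $(A_\xi,q[A_\xi])$ and $(B_\xi,q[B_\xi])$ are Lipschitz, and are uniform limits of regular convex pairs. Moreover $A_\xi,B_\xi\ge0$,
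\[
\{A_\xi=0\}=\{a\le\xi\},\qquad \{B_\xi=0\}=\{b\ge\xi\},
\]
\[
kA_\xi\le q[A_\xi]\le A_\xi,\qquad -B_\xi\le q[B_\xi]\le-kB_\xi .
\]
\end{lem}

\begin{proof}
Let $\eta$ be the entropy given by a mollification $f$ of $s_+$. Then $P_{pp},Q_{pp}\ge0$ and
\[
\eta_{pp}=P_{pp}+Q_{pp},\qquad \eta_{rp}=-c(P_{pp}-Q_{pp}),\qquad \eta_{rr}=c^2\eta_{pp}.
\]
So $\eta$ is regular and convex. The zero set of $A$ and the bound $q[A]\le A$ follow from the representation. Next,
\[
(\partial_r-k\partial_p)(q-k\eta)=(k^2-c^2)\eta_p\ge0,
\]
and $q-k\eta$ vanishes at $(r-s,p+ks)$ for large $s$. Hence $q\ge k\eta$. The rest follows by translation and reflection.
\end{proof}

With $\eta$ as in this proof and $\bar u\in\R^2$, define the \emph{truncated energy} $E^n$ as
\[
\frac12\int_{-n}^n\big(\eta(r,p+\xi)+\eta(r,-p-\xi)\big)d\xi
\]
minus its tangent plane at $\bar u$, with flux vanishing at $\bar u$. It is regular and convex. Its Hessian increases to $\operatorname{diag}(c^2,1)=D^2E$ as $n\to\infty$.

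\begin{defn}
Let $\Delta=\{t>0,\ |x|+t<R\}$. A function $u\in L^2(\Delta)$ is an \emph{admissible solution} with datum $u_0\in L^2(-R,R)$ if the following hold. There is a finite measure $\mathfrak m$ such that $|\eta(u)_t+q(u)_x|\le\|D^2\eta\|_\infty\,\mathfrak m$ for every regular $\eta$. If $\eta$ is also convex, then
\begin{equation}\label{eq:ent}
\iint\big(\eta(u)\varphi_t+q(u)\varphi_x\big)+\int\eta(u_0)\varphi(0,x)\,dx\ge0
\end{equation}
for all smooth $\varphi\ge0$ vanishing near the lateral sides of $\Delta$.
\end{defn}

The limits in Theorem \ref{th:MO} are admissible on every horizontal translate of $\Delta$ contained in $Q_T$. Indeed
\[
\eta(u^\delta)_t+q(u^\delta)_x=\delta\,\eta(u^\delta)_{xx}-\delta\,D^2\eta(u^\delta_x,u^\delta_x),
\]
and we take for $\mathfrak m$ a weak limit of $\delta|u_x^\delta|^2$.

Inequality \eqref{eq:ent} extends to $A_\xi$ and $B_\xi$ by Lemma \ref{lem:AB}, and to $E$ by dominated convergence applied to $E^n$. We shall often use finite propagation: if $\eta\ge0$, $\eta_t+q_x\le0$ and $v_1\eta\le q\le v_2\eta$, then $\int_{x_1+v_2t}^{x_2+v_1t}\eta\,dx$ does not increase. Applied to $E$, $A_\xi$ and $B_\xi$, this gives
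\begin{equation}\label{eq:max}
\|u(t)\|_{L^2}\le C\|u_0\|_{L^2},\quad
a(t,x)\le\esssup_{[x-t,\,x-kt]}a(u_0),\quad
b(t,x)\ge\essinf_{[x+kt,\,x+t]}b(u_0),
\end{equation}
with $C$ depending only on $k$.

\section{Compensated compactness and traces}

In this section $u$ is an admissible solution with bounded datum. By \eqref{eq:max} it takes values in a set $\Sigma=\{a\le M,\ b\ge-M\}$. This set is unbounded, and is contained in $\{r\le r_M\}$, where $z(r_M)=M$. We use Shearer's theorem, combined with Murat's lemma and the div-curl lemma, in the following form.

\begin{prop}[{\cite{Sh}; see also \cite[Section 4]{MO}}]\label{prop:cc}
Let $u_n$ be bounded in $L^2_{\rm loc}$. Suppose that $\eta(u_n)_t+q(u_n)_x$ is locally bounded in measures for every regular pair with $\eta,q$ bounded. Then $u_n$ is relatively compact in $L^1_{\rm loc}$.
\end{prop}

Given a speed $-\sigma$, we write $J_\eta=q[\eta]+\sigma\eta$ for the flux through a line of that speed. A \emph{blow-up} of $u$ at a point $O$ is an $L^1_{\rm loc}$ limit of $u(O+\rho_n\,\cdot)$ with $\rho_n\to0$. Strong traces of bounded solutions were obtained by Talamini \cite{Ta}, following the blow-up method of Vasseur \cite{Va}. We follow the same strategy, with a direct argument that allows unbounded solutions.

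\begin{prop}\label{prop:trace}
Let $x=X(t)$ be a compact Lipschitz arc in $\Delta$, with $\sigma=-\dot X\in[\sigma_0,1]$ and $\sigma_0>k$. There are measurable states $u_\pm(t)\in\Sigma$ with the following properties. For a.e.\ $t$, some blow-up at $(t,X(t))$ equals $u_-(t)$ on the left of the tangent line and $u_+(t)$ on its right. The one-sided weak fluxes of $\eta=r,p,A_\xi,B_\xi$ through the arc are $J_\eta(u_\pm)$.
\end{prop}

\begin{proof}
We need one more entropy $\tilde\eta$. In \eqref{eq:series} take $r_*=r_M$ and $f$ smooth, bounded with bounded derivatives, positive on $(-\infty,0)$ and zero on $[0,\infty)$. For $r\le r_M$ we have $s_n\le0$ and $(-1)^nI_n\ge0$. Hence on $\Sigma$ the bounded regular pair $(\tilde\eta_\xi,q[\tilde\eta_\xi])$ vanishes where $a\ge\xi$, and $q[\tilde\eta_\xi]>0$ where $a<\xi$.

\emph{Blow-up.} On $\Sigma$, $|u|\to\infty$ forces $r\to-\infty$, and then $|q[E]|\le(k+o(1))E$. So $J_E\ge\kappa|u|^2-C$ on $\Sigma$. The energy inequality to the left of a shifted arc gives
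\begin{equation}\label{eq:L2arc}
\int|u(t,X(t)+y)|^2dt\le C\qquad\text{for a.e.\ small }y .
\end{equation}
For regular $\eta$, the divergence of $(\eta(u),q(u))$ is a measure. Therefore $J_\eta(u(\cdot,X+y))$ has weak limits $\gamma_\eta^\pm$ in $L^2$ as $y\to0^\pm$, outside a null set of $y$.

Fix a countable family of regular entropies containing $r$, $p$ and, for rational $\xi$, $\tilde\eta_\xi$ and approximations of $A_\xi,B_\xi$. Almost every time is a Lebesgue point of $\dot X$ and of all these $\gamma_\eta^\pm$. For almost every time, the part of $\mathfrak m$ off the arc gives mass $o(\rho)$ to the ball of radius $\rho$ around the corresponding point $O$. Extend $u$ by zero outside the strip in \eqref{eq:L2arc}. Fatou's lemma gives, again for almost every time,
\[
\liminf_{\rho\to0}\sum_n2^{-n}\int_{[-n,n]^2}|u(O+\rho\,\cdot)|^2<\infty .
\]
Proposition \ref{prop:cc}, applied in the half-planes $\Pi_\pm=\{\pm(x+\sigma t)>0\}$, yields a blow-up $\tilde u$. It satisfies
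\begin{equation}\label{eq:half}
\iint_{\Pi_\pm}\big(\eta(\tilde u)\varphi_t+q(\tilde u)\varphi_x\big)=\mp\gamma_\eta^\pm\int\varphi(t,-\sigma t)\,dt,
\qquad\varphi\in C_c^1(\R^2),
\end{equation}
where $\sigma$ and $\gamma^\pm_\eta$ are now constants. By uniform approximation this holds for all $A_\xi$ and $B_\xi$. We show that $\tilde u$ is constant in $\Pi_+$. The case of $\Pi_-$ follows by $(t,x)\mapsto(-t,-x)$.

\emph{The invariant $a$ is constant.} Fix a rational $\xi$ with $A_\xi(\tilde u)\not\equiv0$. Put $V=(A_\xi,q[A_\xi])(\tilde u)$. By \eqref{eq:half} there are Lipschitz potentials with
\[
d\Phi=q[A_\xi]\,dt-A_\xi\,dx,\qquad d\tilde\Phi=q[\tilde\eta_\xi]\,dt-\tilde\eta_\xi\,dx,
\]
equal to $\gamma t$ and $\tilde\gamma t$ on $\partial\Pi_+$. Both components of $V$ are nonnegative. Integrating $\operatorname{div}V=0$ over the triangles $\Pi_+\cap\{t<t_1,\ x<x_1\}$ gives $\gamma>0$.

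We have $V\cdot\nabla\Phi=0$. Also $V\cdot\nabla\tilde\Phi=0$, because the two pairs are never nonzero together. So $|\tilde\gamma\Phi-\gamma\tilde\Phi|\,V$ is divergence free, with zero flux through $\partial\Pi_+$. The same integration shows that it vanishes. Thus $\tilde\gamma\Phi=\gamma\tilde\Phi$ a.e.\ on $\{A_\xi>0\}$. Differentiating in $x$ on this set gives $\tilde\gamma=0$. Hence $\tilde\Phi=0$ a.e.\ on $\{A_\xi>0\}$.

Since $\Phi_t+k\Phi_x\ge0$, we have $\Phi(t,x)\to\infty$ as $t\to\infty$ for fixed $x$. Almost every vertical half-line therefore contains zeros of $\tilde\Phi$ at arbitrarily large times. On such a half-line $\tilde\Phi$ starts from $0$ and is nondecreasing. So $q[\tilde\eta_\xi](\tilde u)=0$, that is, $a\ge\xi$ a.e. We have shown that for every rational $\xi$ either $a\le\xi$ a.e.\ or $a\ge\xi$ a.e. Hence $a$ is constant.

\emph{The invariant $b$ is constant.} Parametrise the curve $\{a=\text{const}\}$ by $b=\beta$. The sound speed $c_\beta$ is strictly decreasing in $\beta$. Along the curve $dq=-c_\beta\,d\eta$ for every pair, and
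\[
-\partial_\beta B_\xi=K(\xi,\beta):=\pi^+_{r(\beta)}([0,\xi-\beta]),\qquad\beta<\xi .
\]
If $\varphi$ has zero integral on $\partial\Pi_+$, then \eqref{eq:half} for $B_\xi$ becomes
\[
\int_{-M}^\xi K(\xi,\beta)D(\beta)\,d\beta=0,\qquad
D(\beta)=\iint_{\Pi_+}\mathbf 1_{b<\beta}\,(\varphi_t-c_\beta\varphi_x).
\]
The kernel is uniformly Lipschitz in $\xi\ge\beta$, and $K(\beta,\beta)\ge\sqrt k$. Differentiation in $\xi$ and Gronwall's lemma give $D=0$ a.e. So for a.e.\ $\beta$ the function $\mathbf 1_{b<\beta}$ is constant along lines of speed $-c_\beta\ne-\sigma$, and has constant boundary values. It is therefore constant, and so is $b$.

Now \eqref{eq:half} gives $\gamma_\eta^\pm=J_\eta(u_\pm)$. The numbers $J_{A_\xi}$ determine $a$, and then the numbers $J_{B_\xi}=\int_b^{\max(b,\xi)}K(\xi,\beta)(\sigma-c_\beta)d\beta$ determine $b$. Hence $u_\pm$ are measurable.
\end{proof}

\subsection{Semicontinuity}

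We must also exclude thin spikes which a blow-up does not see. For a related property of the gas with $\gamma=3$, see \cite{Go}.

\begin{lem}\label{lem:lsc}
If some blow-up of $u$ at $O\in\Delta$ is a constant $\bar u$, then
\[
\xi_0:=\lim_{\rho\to0}\ \essinf_{|(t,x)-O|<\rho}b\ \ge\ b(\bar u).
\]
\end{lem}

\begin{proof}
Suppose that $\xi_0<\bar b=b(\bar u)$, and consider the curve $\mathcal C=\{b=\xi_0,\ r\le r_M\}$. On $\mathcal C$,
\[
q[B_{\bar b}]+cB_{\bar b}=2c\int(\bar b-\xi_0-s)_+\,\pi_r^-(ds)>0 .
\]
Take a truncated energy $E^n$ at $\bar u$, with $n$ so large that $\bar u$ is a strict minimum. Then $E^n\ge\kappa|u|-C$. Along $\mathcal C$ we have $dq=c\,d\eta$, so $q[E^n]=kE^n+o(|u|)$ at infinity. For $C_1$ large, the entropy $\eta=E^n+C_1B_{\bar b}\ge0$ therefore satisfies $q+c\eta\ge\kappa(1+|u|)$ on $\mathcal C$. It vanishes at $\bar u$ together with its flux $q$.

Let $\xi=\xi_0+\eps$. By the properties of $\pi_r^\pm$, we have $q[B_\xi]=-(c+O(\eps))B_\xi$ uniformly on $\{b\ge\xi_0-\eps\}$. Since $\eta$ and $q$ are Lipschitz, for small $\eps$ we get
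\begin{equation}\label{eq:det}
q\,B_\xi-\eta\,q[B_\xi]\ge\kappa B_\xi\qquad\text{on }\Sigma\cap\{b\ge\xi_0-\eps\}.
\end{equation}

Rescale around $O$ so that, on $\{|t|<3,\ |x|<6\}$, we have $b\ge\xi_0-\eps$ and $u$ is as close to $\bar u$ in $L^1$ as we wish. Take a cutoff $\chi\ge0$ supported in $(-6,6)$ and equal to $1$ on $[-5,5]$. With $\kappa$ as in \eqref{eq:det}, set
\[
\Phi(t,x)=\int_{-6}^x\chi\,\eta(u)\,dx'-\int_{-3}^t\!\int|\chi'q(u)|\,dx'dt'+\kappa\big(t+\tfrac12\big).
\]
By the entropy inequality, $\Phi_x=\eta$ and $\Phi_t\le\kappa-q$ for $|x|<5$, and $\Phi(t,6)-\kappa t$ is nonincreasing. Since $\eta(u)$ and $q(u)$ are small in $L^1$, it follows that $\Phi<0$ for $-2<t<-1$ and $\Phi>0$ for $|t|<1/4$.

Let $\psi$ be smooth, bounded and nondecreasing, with zero set $(-\infty,0]$. Test the inequality for $B_\xi$ with $\varphi\,\psi(\Phi)$, after mollifying $\Phi$. As $B_\xi(u)$ is bounded, we can remove the mollification. By \eqref{eq:det} we obtain
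\[
\big(\psi(\Phi)B_\xi\big)_t+\big(\psi(\Phi)q[B_\xi]\big)_x\le0,\qquad|x|<5 .
\]
By finite propagation $B_\xi(u)=0$ near $O$. Thus $b\ge\xi_0+\eps$ near $O$, a contradiction.
\end{proof}

\section{$L^2$ Young measures and the large amplitude limit}

The stress $\tau^\Lambda(r)=\tau(\Lambda r)/\Lambda$ satisfies our assumptions with the same $k$. A function $u$ is admissible for $\tau^\Lambda$ if and only if $\Lambda u$ is admissible for $\tau$. As $\Lambda\to\infty$ we obtain the bimodular law
\[
(\tau,z,c)=(k^2r,\,kr,\,k)\ \text{ if }a\le b\ \text{(soft)},\qquad
(\tau,z,c)=(r,\,r,\,1)\ \text{ if }a\ge b\ \text{(stiff)}.
\]
Besides $A$ and $B$ we use the convex entropies
\[
A^*=A-kr+p,\quad B^*=B-kr-p,\quad S=A-k_+(r-p),\quad G=-r-p .
\]
The weight $\omega$ of $\tau^\Lambda$ concentrates at $0$. So $(\pi_r^+,\pi_r^-)$ tends to $(\delta_0,0)$ for $r<0$, and to $(k_+\delta_0,k_-\delta_{2r})$ for $r>0$. With $s_-=\max(-s,0)$, the limits of $(P,Q)$ are
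\[
\begin{array}{c|c|c}
 &\text{soft}&\text{stiff}\\ \hline
A&(a_+,0)&(k_+a_+,\,k_-b_+)\\
A^*&(a_-,0)&(k_+a_-,\,k_-b_-)\\
B&(0,b_-)&(k_-a_-,\,k_+b_-)\\
B^*&(0,b_+)&(k_-a_+,\,k_+b_+)
\end{array}
\]
For $S$ we get $(P,Q)=(k_+a_-,k_-b_+)$ in the stiff phase. In the soft phase
\[
S+q[S]=2k_+\big(a_-+(\Gamma-1)(b-a)\big),\qquad S-q[S]=2k_-\big(a_++\Gamma(b-a)\big).
\]
These five limit entropies all satisfy $|q|\le\eta$. For $G$ we have
\begin{equation}\label{eq:G}
\begin{gathered}
G=b+(1-k)r_-,\qquad q[G]+G=(1-k^2)r_-,\\ q[G]+kG=-(1-k)\min(a,b).
\end{gathered}
\end{equation}
Each of these entropies and fluxes, as well as $a$ and $b$, has the form $f^\Lambda(u)=f(\Lambda u)/\Lambda$ with $f$ Lipschitz. The convergence is therefore locally uniform, and by scaling
\begin{equation}\label{eq:unif}
|f^\Lambda(u)-f^\infty(u)|\le o(1)(1+|u|).
\end{equation}
The same then holds for each translate $f_\xi$.

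In the rest of this section $\Lambda_j\to\infty$, and $u_j$ is admissible for $\tau^{\Lambda_j}$ on $\Delta$. Each datum is bounded, and the data converge in $L^2$. By \eqref{eq:max} we may assume that $u_j$ generates a Young measure $\nu$, whose averages we denote by $\langle\cdot\rangle$. We do not claim that $\nu$ is a Dirac mass. Functions of $u_j$ refer to $\tau^{\Lambda_j}$, while statements about $\nu$ refer to the limit law. By \eqref{eq:unif}, the averages satisfy the conservation laws and the entropy inequalities for all the entropies above, with initial data.

A closed condition $K\subset\R^2$ \emph{holds in a region} if $\nu_{t,x}(K)=1$ a.e.\ there. It \emph{holds at time $t_0>0$ on an interval $I$} if
\[
\lim_{\eps\to0}\frac1\eps\int_{t_0-\eps}^{t_0}\int_I\langle\dist(\cdot,K)\rangle\,dx\,dt=0 .
\]
For $t_0=0$ we mean that the limit datum lies in $K$. In the following statements we translate $t_0$ to $0$. The conclusions hold in the triangle with base $I$ and sides of speed $\pm1$.

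\subsection{Linear waves and rarefactions}

We call $\{a\le\xi\le b\}$ the \emph{soft quadrant} and $\{b\le\xi\le a\}$ the \emph{stiff quadrant} at level $\xi$.

\begin{lem}\label{lem:lin}
A quadrant which holds on $I$ at time $0$ holds in the triangle. In a region where a quadrant holds, $\langle a\rangle$ and all upper and lower bounds on $a$ are transported with speed $c$. The same is true for $b$ with speed $-c$. Here $c=k$ in the soft case and $c=1$ in the stiff case.
\end{lem}

\begin{proof}
The quadrants are the zero sets of $A_\xi+B_\xi$ and of $S_\xi$, so finite propagation applies. In a quadrant the conservation laws are linear. Moreover $\langle(a-\zeta)_\pm\rangle$ are subsolutions of $\partial_t+c\partial_x$. In the soft case this follows from $A_\zeta$ and $A^*_\zeta$. In the stiff case it follows from $A_\zeta$ and $S_\zeta$ if $\zeta\ge\xi$, while for $\zeta\le\xi$ these functions are affine. Reflection gives the statement for $b$.
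\end{proof}

\begin{lem}\label{lem:sep}
Suppose that at time $0$ we have $a,b\ge\xi$ on $I$, with $a=\xi$ for $x<x_1$ and $b=\xi$ for $x>x_2$. Then $a=\xi\le b$ for $x<x_1+kt$, and $b=\xi\le a$ for $x>x_2-kt$. If $x_1=x_2=0$, then $a=b=\xi$ for $-kt<x<t$.
\end{lem}

\begin{proof}
The set $\{a,b\ge\xi\}$ is the zero set of $A_\xi^*$, so it is preserved. On it, \eqref{eq:G} gives $-G_\xi\le q[G_\xi]\le-kG_\xi$ and $G_\xi\ge0$. Apply finite propagation to $A_\xi$ and $G_\xi$. The last statement then follows from Lemma \ref{lem:lin}.
\end{proof}

\begin{lem}\label{lem:rar}
Let $\xi_1<\xi_2$. Suppose that at time $0$ we have $b\le a=\xi_1$ for $x<0$, and $a\ge b=\xi_2$ for $x>0$. Then $(a,b)$ equals
\[
(\xi_1,\xi_1)\text{ on }(-t,-kt),\qquad(\xi_1,\xi_2)\text{ on }(-kt,kt),\qquad(\xi_2,\xi_2)\text{ on }(kt,t).
\]
\end{lem}

\begin{proof}
For $|x|>t$, Lemma \ref{lem:lin} applies. It shows that no $A_{\xi_2}$ flows through $x=t$ and no $B_{\xi_1}$ flows through $x=-t$. Hence $a\le\xi_2$ and $b\ge\xi_1$ for $|x|<t$. Finite propagation for $A_{\xi_1}$ and $B_{\xi_2}$ gives $a\le\xi_1$ for $x<kt$, and $b\ge\xi_2$ for $x>-kt$. So $r\le0$ for $|x|<t$, and $r\le(\xi_1-\xi_2)/2k$ for $|x|<kt$. On the other hand, conservation of $r$ gives $\int_{-t}^t\langle r\rangle dx=(\xi_1-\xi_2)t$. All the bounds are therefore attained.
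\end{proof}

\subsection{Shocks}

Let $l<d<\beta$. Consider a jump of speed $-s$ from the soft state $(a,b)=(d,\beta)$ on the left to a stiff state $(\phi,l)$ on the right. The Rankine--Hugoniot conditions for $G$ and $kr-p$ read
\begin{equation}\label{eq:RH}
\frac{s-k}{s+k}=\frac{k_-(d-l)}{k_+(\beta-l)},\qquad (k+s)(d-l)=k_+(1+s)(\phi-l).
\end{equation}
Eliminating $s$, we find that $\phi=\phi(\beta)$ is given by
\begin{equation}\label{eq:phi}
\frac1{\phi-l}=\frac{\Gamma}{d-l}-\frac{\Gamma-1}{\beta-l}.
\end{equation}
It decreases with $\beta$, and $\phi-l>(d-l)/\Gamma$. From now on we use the coordinates
\[
y=x+kt,\qquad y'=x-kt .
\]
In the next proof we follow the shock by an artificial curve, as in the relative entropy method with shifts \cite{LV}.

\begin{prop}\label{prop:shock}
Let $l<d<\beta_1\le\beta_2$ and $K_-=\{a=d,\ \beta_1\le b\le\beta_2\}$. Place the origin at a point of $\Delta$. Suppose that at time $0$ the condition $K_-$ holds just left of the origin, and $b=l\le a$ holds just right of it. Suppose also that $b(u_j)\ge l$ in a fixed neighbourhood of the origin.

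Then, near the origin, there is a Lipschitz curve $x=X(t)$, $t\ge0$, with $X(0)=0$ and $-1\le\dot X<-k$, such that $K_-$ holds on its left, $b=l\le a$ holds on its right, and
\[
\phi(\beta_2)\le a\le\phi(\beta_1)\qquad\text{for }X(t)<x<t .
\]
On the left $\langle b\rangle$ is a function $g(y)$, and along the curve
\begin{equation}\label{eq:path}
k_+\,(g(y)-l)\,dy=k_-\,(d-l)\,dy' .
\end{equation}
If $\beta_1=\beta_2$, the curve is thus the straight shock \eqref{eq:RH}.
\end{prop}

\begin{proof}
Translating $p$, we take $l=0$. After time shifts tending to zero, we may assume that $u_j$ satisfies the entropy inequalities starting from $u_j(0)$, and that the distances of $u_j(0)$ from the two given sets tend to zero in $L^1$ on the respective sides. We pass to subsequences freely. Fix $d<\xi<\xi'<\beta_1$. By \eqref{eq:G} we can fix $\sigma_0\in(k,1)$ with
\begin{equation}\label{eq:sigma0}
q[G]+\sigma_0G<0\qquad\text{on }K_- .
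\end{equation}

\emph{The curve.} Fix $j$. Let $(B_\zeta^\eps,q_\zeta^\eps)$ be a space-time mollification of $(B_\zeta,q[B_\zeta])(u_j)$, and solve
\[
\dot X^\eps=\min\Big\{-\sigma_0,\ \frac{q_\xi^\eps}{B_\xi^\eps+\eps},\ \frac{q_{\xi'}^\eps}{B_{\xi'}^\eps+\eps}\Big\},\qquad X^\eps(0)=0 .
\]
Let $X_j$ be a uniform limit as $\eps\to0$. Then $\sigma=-\dot X_j\in[\sigma_0,1]$, and $\sigma=\sigma_0$ off the support of $B_{\xi'}(u_j)$. Let $u_\pm$ be the traces given by Proposition \ref{prop:trace}. They satisfy $b\ge0$.

For $\zeta=\xi,\xi'$ we have $q_\zeta^\eps-\dot X^\eps B_\zeta^\eps\ge-\eps$ on $X^\eps$. In the limit, the field $(B_\zeta,q[B_\zeta])(u_j)\mathbf 1_{x<X_j}$ has nonpositive divergence. Hence $J_{B_\zeta}(u_-)\ge0$. Also $J_{A_d}(u_-)\ge0$, by Lemma \ref{lem:AB}. We may assume that $X_j\to X$ uniformly.

\emph{The left side.} Let $\eta^0=A_d+A_d^*+B_{\beta_1}+B^*_{\beta_2}$. Its limit has zero set $K_-$. Let $\psi$ be a nonincreasing cutoff, equal to $1$ near $0$. For $\eta=A_d,B_\xi,B_{\xi'},\eta^0$ and small $t$, the entropy inequality and \eqref{eq:unif} give
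\begin{equation}\label{eq:left}
\int_{x<X_j(t)}\psi(t-x)\,\eta(u_j(t))\,dx+\int_0^tJ_\eta(u_-)\le o(1).
\end{equation}
So $J_{A_d}$, $J_{B_\xi}$ and $J_{B_{\xi'}}$, evaluated at $u_-$, tend to zero in $L^1(dt)$.

For the limit law, all states with $b\ge0$ and all $\sigma\in[\sigma_0,1]$, we claim that
\begin{equation}\label{eq:coerc}
\kappa\dist(u,K_-)\le J_{\eta^0}+C\big(|J_{A_d}|+|J_{B_\xi}|+|J_{B_{\xi'}}|\big).
\end{equation}
Indeed, if $u$ is soft then $J_{\eta^0}=(\sigma+k)|a-d|+(\sigma-k)\dist(b,[\beta_1,\beta_2])$. If $u$ is stiff and $a\ge\xi$, then $J_{A_d}\ge2kA_d\ge\kappa(1+|u|)$. If $u$ is stiff and $a\le\xi$, then $u$ is bounded and $J_{B_{\xi'}}-J_{B_\xi}=(\sigma-k)(\xi'-\xi)$. This proves the claim.

Integrate \eqref{eq:coerc} along the trace $u_-$. Since $K_-$ is bounded, the errors \eqref{eq:unif} can be absorbed. We obtain $\dist(u_-,K_-)\to0$ in $L^1(dt)$, and we may assume that this holds a.e. Then $J_{\eta^0}(u_-)\to0$ in $L^1$, and \eqref{eq:left} shows that $K_-$ holds to the left of $X$.

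\emph{The right side.} The traces satisfy $[p]=\sigma[r]$ and $[\tau^{\Lambda_j}]=\sigma^2[r]$. These relations imply
\begin{equation}\label{eq:equi}
|u_+|\le C(1+|u_-|).
\end{equation}
If $[r]>0$, this is because $k[r]\le-[b]\le b(u_-)$. If $[r]<0$, it is because the chord has slope at least $\sigma_0^2$, whereas $(\tau^{\Lambda_j})'\to k^2$ uniformly on $(-\infty,-1]$. Thus the traces are equi-integrable.

For a.e.\ fixed $t$, consider a subsequence along which $(u_-,u_+,\sigma)$ converges. We may assume that one of two cases occurs for all its terms.
\begin{itemize}
\item If $u_+=u_-$, then by Lemma \ref{lem:lsc} the point is eventually off the support of $B_{\xi'}(u_j)$. So $\sigma=\sigma_0$, and $\lim J_G(u_+)<0$ by \eqref{eq:sigma0}.
\item If $u_+\ne u_-$, the chord has slope at least $\sigma_0^2>k^2$. The limit of $u_-$ is strictly soft, so the limit of $u_+$ is strictly stiff and $\lim\sigma<1$. In the limit $J_G(u_+)=-(1-\sigma)b(u_+)\le0$. By \eqref{eq:phi}, equality forces $u_+$ to lie in $K_+=\{b=0,\ \phi(\beta_2)\le a\le\phi(\beta_1)\}$.
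\end{itemize}
Hence the positive part of $J_G(u_+)$ tends to zero in $L^1$. Conservation of $G$, together with \eqref{eq:G} and $b(u_j)\ge0$, gives
\[
-o(1)\le\int_{x>X_j(t)}\psi(t+x)\,G(u_j(t))\,dx\le\int_0^tJ_G(u_+)+o(1).
\]
It follows that $\langle G\rangle=0$, that is $b=0\le a$, to the right of $X$. It also follows that $J_G(u_+)\to0$ in $L^1$, and a.e.\ along a subsequence. By the two cases above and \eqref{eq:equi}, $\dist(u_+,K_+)\to0$ in $L^1$.

The entropy $\eta=A_{\phi(\beta_1)}+S_{\phi(\beta_2)}$ and its flux vanish on $K_+$. On $\{b=0\le a\}$ both equal $k_+\dist(a,[\phi(\beta_2),\phi(\beta_1)])$. So $\langle\eta\rangle\mathbf 1_{x>X}$ is a subsolution of $\partial_t+\partial_x$, and it vanishes for $x<t$.

\emph{The path.} On the left, Lemma \ref{lem:lin} gives $\langle b\rangle=g(y)$. The closed form $\langle G\rangle dx-\langle q[G]\rangle dt$ equals $k^{-1}(k_+g\,dy-k_-d\,dy')$ on the left and zero on the right. Its potential is continuous, which gives \eqref{eq:path}.
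\end{proof}

\section{Self-similar data and their instability}

\subsection{The data}

We fix the constants
\[
t_1=2/k,\qquad X_1=6/k,\qquad Y_1=6/k^2 .
\]
The data depend on a ratio $\lambda>4$, an integer $N$ and a small length $w$, chosen below. The levels are
\[
\eps=\frac1{1+\Gamma^{N/2}},\qquad m=1-\eps,\qquad h=m+\Gamma\eps,\qquad H=m+2\Gamma\eps,
\]
so that $0<\eps<m<1<h<H$. We set
\[
w'=\frac{3w}{k^2\eps},\qquad \ell=\frac{kw'}{(1+k)\lambda},\qquad g_0(y)=H+\eps\,\mathbf 1_{|y-1/2|<\ell}.
\]
We define $X_2$, $Y_2$, an affine function $\alpha$, and $Z$ by
\begin{gather}
k_-(h-m)(X_2-X_1)=k_+\int_{1/2}^{X_1}(g_0-m)\,dy,\qquad kY_2=\tfrac12k_++k_-X_2+w,\label{eq:X2}\\
\alpha(\theta)=-\frac{k_+X_2+k_-(\frac12+\theta)}{k}-\frac{Nk_-w'}{k_+}-\frac m\eps\,\frac{w-k_-\theta}{k},\label{eq:alpha}\\
k_+(Z+2Nw')+k_-\alpha(0)+\lambda\ell=\lambda/2 .\label{eq:Z}
\end{gather}

As $w\to0$, the numbers $X_2$, $Y_2$ and $Z-\lambda/(1+k)$ have limits which depend \emph{only on $k$}. For instance $X_2\to X_1+(2X_1-1)k_+/k_-$. We first choose $\lambda=\lambda(k)$ so large that the limits satisfy $X_1<X_2<\lambda$ and $Y_1<Y_2<Z<\lambda$. Next we choose $N$ so that
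\begin{equation}\label{eq:mu}
\mu:=\frac{(\Gamma-1)(\Gamma^{N/2}-1)}{(1+2\Gamma)\lambda}\ge3 .
\end{equation}
Then we choose $w$ so small that $\ell<1/8$ and
\[
X_1<X_2<\lambda-w,\qquad Y_1<Y_2<Z-w',\qquad Z+(2N+1)w'<\lambda .
\]
Finally we fix $0<\theta_0<w$ with $\mu(1+2\Gamma)\theta_0<\ell$, and take $R=10\lambda Y_1$ in the definition of $\Delta$.

The incoming waves are
\[
\mathsf a=\begin{cases}H&\text{on }(-X_1,-1),\\ h&\text{on }(-X_2,-X_1),\\ m&\text{on }(-X_2-w,-X_2),\\ 0&\text{on }(-\lambda,-X_2-w),\end{cases}
\qquad
\mathsf b=\begin{cases}H&\text{on }(1,Y_1),\\ m&\text{on }(Y_1,Y_2),\\ 1&\text{on }\mathcal I_0,\dots,\mathcal I_{N-1},\\ \eps&\text{on }\mathcal I_N,\\ 0&\text{elsewhere in }(1,\lambda),\end{cases}
\]
where $\mathcal I_i=(Z+2iw',\,Z+(2i+1)w')$. We extend $\mathsf a$ to $x<0$ and $\mathsf b$ to $x>0$ by
\begin{equation}\label{eq:ss}
\mathsf a(\lambda x)=\mathsf a(x)-H,\qquad \mathsf b(\lambda x)=\mathsf b(x)-H .
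\end{equation}
For $x>0$ we put $\mathsf a(x)=\mathsf b(-x)=2H+H\log_\lambda(R/x)$. Then \eqref{eq:ss} holds for all $x\neq0$.

Let $U$ be the datum whose Riemann invariants for $\tau^\Lambda$ are $(\mathsf a,\mathsf b)$. By \eqref{eq:ss}, its strain is bounded and its momentum is $H\log_\lambda|x|+O(1)$. For $n\ge0$ and $|\vartheta|\le2\theta_0$, let $U^{n,\vartheta}$ be the datum with invariants
\[
\min\{\mathsf a,(n+1)H\},\qquad
\min\{\mathsf b,(n+1)H\}+\eps\,\mathbf 1_{|\lambda^nx-1/2-(1+2\Gamma)\vartheta|<\ell}.
\]
It is bounded on $(-R,R)$. As $n\to\infty$ it tends to $U$ in $L^2(-R,R)$, uniformly in $\vartheta$. The symmetry
\[
\mathcal Su(t,x)=(r,\,p-H)(\lambda t,\lambda x)
\]
of the equations maps the datum $U^{n,\vartheta}$ to $U^{n+1,\vartheta}$.

\subsection{Amplification}

For a locally integrable $g\ge H$ on $\R$, let $\Theta[g]$ be the unique $\theta$ such that
\begin{equation}\label{eq:Theta}
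\int_{1/2+\theta}^{X_1}(g-m)\,dy=\int_{1/2}^{X_1}(g_0-m)\,dy .
\end{equation}
It measures the position of the pulse. Indeed, since $H-m=2\Gamma\eps$,
\begin{equation}\label{eq:shift}
\Theta[g]=\frac{s}{1+2\Gamma}\quad\text{if }|s|<\ell\text{ and }g(y)=g_0(y-s)\text{ for }y>\tfrac12+s-\ell .
\end{equation}
For $u\in L^1$ we put $\Theta(u)=\Theta[g_u]$, where
\[
g_u(y)=\int_{t_1}^{t_1+1}\max\{b(u(t,y-kt)),H\}\,dt\quad\text{for }\tfrac14<y<1,
\]
and $g_u=H$ elsewhere. As $g_u-m\ge H-m>0$, $\Theta$ is continuous under weak $L^1$ convergence of $g_u$. In particular it is continuous in $u\in L^1$.

\begin{prop}\label{prop:amp}
If $\Lambda$ is large enough, the following holds for all $n\ge0$, all $|\vartheta|\le2\theta_0$, and every admissible solution $u$ for $\tau^\Lambda$ on $\Delta$ with datum $U^{n,\vartheta}$:
\begin{itemize}
\item[(i)] if $n=0$, then $|\Theta(u)-\vartheta|<\theta_0$;
\item[(ii)] if $|\Theta(u)|\le\theta_0$, then $|\Theta(\mathcal Su)-\mu\,\Theta(u)|<\theta_0$.
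\end{itemize}
\end{prop}

\begin{proof}
Otherwise there are counterexamples $u_j$ with $\Lambda_j\to\infty$, $n_j\to n\le\infty$ and $\vartheta_j\to\vartheta$. Their data converge in $L^2$, so we are in the setting of the previous section.

We describe $\nu$ up to time $\lambda(t_1+1)$. After time $t_1$ the description consists of finitely many Lipschitz fronts, with conditions on $(a,b)$ between them. It is justified by continuation in time. If it is valid up to some time, then near each point one of Lemmas \ref{lem:lin}--\ref{lem:rar} or Proposition \ref{prop:shock} extends it for a short time. At all points that we do not mention, the states on the two sides lie in a common quadrant and Lemma \ref{lem:lin} applies. This includes the waves starting from $|x|>\lambda$. They have levels at most $0$, and the two families of them do not meet before time $\lambda Y_1>\lambda(t_1+1)$.

\emph{Step 1: the smaller scales separate.} Initially $a,b\ge H$ on $(-X_1,Y_1)$, with $a=H$ left of $-1$ and $b=H$ right of $1$. The soft quadrant at level $H$ holds on $(-R,-1)$ and the stiff one on $(1,R)$. Since $X_1,Y_1>1+2t_1$, the triangles over these three intervals overlap up to time $t_1$. By Lemmas \ref{lem:lin} and \ref{lem:sep}, at time $t_1$,
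\begin{equation}\label{eq:t1}
\begin{aligned}
&a=\mathsf a(x-kt_1)\le H\le b&&\text{for }x<1,\\
&b=\mathsf b(x+t_1)\le H\le a&&\text{for }x>-1 .
\end{aligned}
\end{equation}
The evolution is then linear on both sides until the fronts $y'=-X_1$ and $x+t=Y_1$ meet, at $(t,x)=(Y_1,0)$. On the left $\langle b\rangle=g(y)\ge H$, with $g=H$ for $y>1$. We redefine $g=H$ outside $(\frac14,1)$. Then $\Theta(u_j)\to\theta:=\Theta[g]$.

If $n=0$, the soft quadrant holds initially on all of $(-R,Y_1)$. So $b=g_0(y-(1+2\Gamma)\vartheta)$ on the left, and $\theta=\vartheta$ by \eqref{eq:shift}. Thus (i) cannot fail for large $j$. We may assume that (ii) fails, so that $|\theta|\le\theta_0$.

We also need the bound
\begin{equation}\label{eq:2H}
b\le2H\qquad\text{on the left, for }y>1/4 .
\end{equation}
For $n=0$ it is clear. For $n\ge1$, apply the argument for \eqref{eq:t1} at scale $1/\lambda$ and level $2H$. At time $t'=t_1/\lambda$ it gives $a\le2H$ for $x<1/\lambda$, and $b\le2H\le a$ for $x>-1/\lambda$. By Lemma \ref{lem:lin}, $b\le a=2H$ in the strip $|x-(t-t')|<1/\lambda$, $t>t'$. So $A_{2H}$ and $B^*_{2H}$ vanish in the strip. It follows that $a\le2H$ to the left of the strip. There $B_{2H}^*=(b-2H)_+$, with flux $-kB^*_{2H}$. At time $t'$ it is supported in $y\le1/\lambda<1/4$, and \eqref{eq:2H} follows.

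\emph{Step 2: a shock reads $\theta$.} At $(Y_1,0)$ we have $y=X_1$ and $y'=-X_1$. From this point on we apply Proposition \ref{prop:shock} with $(l,d,\beta_1,\beta_2)=(m,h,H,2H)$. By \eqref{eq:path}, \eqref{eq:X2} and \eqref{eq:Theta}, the shock reaches the front $y'=-X_2$ at $y=\frac12+\theta$.

The hypotheses hold all along this path. It stays in $y>1/4$, where \eqref{eq:2H} applies. The quantity $x+t=(k_+y-k_-y')/k$ is nondecreasing along it and ends below $Y_2$, because $\theta<w$. Finally, $b(u_j)\ge m$ for $x+t<Y_2$ by \eqref{eq:max}.

To the right of the shock we have $a\ge m+(h-m)/\Gamma=1$ and $b=\mathsf b(x+t)\le1$. So all the waves there, including the unknown ones from the smaller scales, lie in the stiff quadrant at level $1$.

At the end point of the shock we apply Lemma \ref{lem:sep} with $\xi=m$. The state $(a,b)=(m,m)$ appears between the line $y=\frac12+\theta$ and a front $\mathsf L$ of speed $1$. To the right of $\mathsf L$ we have $a\ge1$. On $\mathsf L$,
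\[
x-t=-\big(k_+X_2+k_-(\tfrac12+\theta)\big)/k .
\]
Let $\mathsf T$ be the front $y'=-X_2-w$, which separates $a=0$ from $a=m$. It crosses $y=\frac12+\theta$ linearly, and meets the front $x+t=Y_2$ at $y=\frac12+w$. There Lemma \ref{lem:sep} applies with $\xi=0$, and $\mathsf T$ takes speed $1$. From left to right we now have
\begin{equation}\label{eq:config}
(0,0)\quad\mathsf T\quad(d,0)\quad\mathsf L\quad(a\ge1,\ b=0).
\end{equation}
Both fronts have speed $1$. The level is $d=m$, and the distance between the fronts is $D=(w-k_-\theta)/k$.

\emph{Step 3: the plateau is widened.} Consider \eqref{eq:config} with any $d\in(0,1)$ and $D>0$. Let one of the intervals on which $\mathsf b=1$ arrive from the right. Place the origin where its first edge meets $\mathsf L$.

By Lemma \ref{lem:rar} with $(\xi_1,\xi_2)=(d,1)$, the states $(d,d)$, $(d,1)$, $(1,1)$ appear, bounded by lines of speeds $-1,-k,k,1$. We now call $\mathsf L$ the line of speed $k$. The line of speed $-1$ meets $\mathsf T$ at $(t,x)=(D/2,-D/2)$. Lemma \ref{lem:rar} with $(\xi_1,\xi_2)=(0,d)$ gives $\mathsf T$ the speed $k$, and $\mathsf T$ then crosses the line $x=-kt$ linearly. The states are now
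\[
(0,1)\quad\mathsf T\quad(d,1)\quad\mathsf L\quad(1,1),
\]
and the distance between the fronts is $k_+D$.

When the second edge meets $\mathsf L$, Proposition \ref{prop:shock} applies with $l=0$ and $\beta_1=\beta_2=1$. Indeed $b(u_j)\ge0$ for $x+t<\lambda Y_1$, by \eqref{eq:max}. The front $\mathsf L$ takes speed $1$ again, and a shock of speed $-s$ leaves the state $(d',0)$ behind it. The shock reaches $\mathsf T$ after a time $k_+D/(k+s)$. Lemma \ref{lem:sep} then restores \eqref{eq:config}, with new values $d'$ and $D'$. By \eqref{eq:RH} and \eqref{eq:phi},
\begin{equation}\label{eq:tooth}
\frac1{d'}-1=\Gamma\Big(\frac1d-1\Big),\qquad D'=\frac{k_+(1+s)}{k+s}\,D=\frac d{d'}\,D .
\end{equation}
Meanwhile $\mathsf L$ has moved with speed $k$ for a time $w'/(1+k)$. So its value of $x-t$ has decreased by $k_-w'/k_+$.

Initially $1/d-1=\Gamma^{-N/2}$. After the $N$ intervals we therefore have
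\[
d=\eps,\qquad D=\frac m\eps\,\frac{w-k_-\theta}{k},
\]
and $\mathsf T$ is the line $x-t=\alpha(\theta)$ of \eqref{eq:alpha}. The interactions do occur in the order described. Those caused by one edge last at most $D/2k\le w/(k^2\eps)<w'/2$, while successive edges reach $\mathsf L$ at least $w'/2$ apart.

\emph{Step 4: the next pulse.} The interval on which $\mathsf b=\eps$ crosses $\mathsf L$ linearly, in the stiff quadrant at level $\eps$. Its first edge meets $\mathsf T$ at
\[
y=k_+(x+t)+k_-(x-t)=k_+(Z+2Nw')+k_-\alpha(\theta).
\]
By Lemma \ref{lem:rar}, this edge continues with speed $-k$ and $\mathsf T$ with speed $k$. The second edge meets $\mathsf T$ a time $w'/(1+k)$ later, and there Lemma \ref{lem:sep} applies. This happens before time $\lambda t_1$, since $x+t<\lambda$ and $y'>-\lambda$ at that point.

To the left of $\mathsf T$ there remains a pulse $b=\eps$ of speed $-k$, followed by $b=0$. It occupies a $y$-interval of length $2kw'/(1+k)=2\lambda\ell$. By \eqref{eq:alpha}, \eqref{eq:Z} and \eqref{eq:mu}, its centre is
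\[
\frac\lambda2+\frac{k_-^2}{k}\Big(\frac m\eps-1\Big)\theta=\lambda\Big(\frac12+(1+2\Gamma)\mu\theta\Big).
\]
The region used to define $\Theta(\mathcal Su_j)$ has $y'<-3\lambda$. So it lies to the left of $\mathsf T$, and $b\ge0$ there. By \eqref{eq:shift}, $\Theta(\mathcal Su_j)\to\mu\theta$. Hence (ii) holds for large $j$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Fix $\Lambda$ as in Proposition \ref{prop:amp}, and let $\rho>0$ be small. Define $u_0$ and $u_0^{n,\vartheta}$ to be
\[
\Lambda\,U\Big(\frac{x-x_0}\rho\Big)\quad\text{and}\quad\Lambda\,U^{n,\vartheta}\Big(\frac{x-x_0}\rho\Big)\qquad\text{for }|x-x_0|<R\rho,
\]
and $\hat u_0$ elsewhere. For $\rho$ small enough, statements (i) and (ii) of the theorem hold, and the triangle $(0,x_0)+\rho\Delta$ lies in $Q_T$. For $u\in L^1(Q_T)$ and $i\ge0$ put
\[
\Theta_i(u)=\Theta\big(\mathcal S^{-i}\tilde u\big),\qquad\tilde u(t,x)=\Lambda^{-1}u(\rho t,\,x_0+\rho x).
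\]
These functionals are continuous on $L^1(Q_T)$.

Let $u$ be a vanishing viscosity limit with datum $u_0^{n,\vartheta}$. For $i\le n$, the function $\mathcal S^{-i}\tilde u$ is admissible on $\Delta$ with datum $U^{n-i,\vartheta}$. Proposition \ref{prop:amp} gives
\begin{equation}\label{eq:chain}
\begin{gathered}
|\Theta_n(u)-\vartheta|<\theta_0,\\
|\Theta_i(u)|\le\theta_0\ \Longrightarrow\ |\Theta_{i-1}(u)-\mu\Theta_i(u)|<\theta_0\qquad(1\le i\le n).
\end{gathered}
\end{equation}

For $v\in L^2(0,1)$, define $\mathcal R_\delta v$ as follows. Replace $v$ by the constant $(\tau^{-1}(\bar\tau(0)),0)$ outside $(2\sqrt\delta,1-2\sqrt\delta)$, and convolve with a standard mollifier of radius $\sqrt\delta$. The map $\mathcal R_\delta$ is $1$-Lipschitz in $L^2$. If $v_\delta\to v$ in $L^2$, then $\mathcal R_\delta v_\delta$ is a regularisation of $v$.

Let $u^{n,\vartheta,\delta}$ solve \eqref{eq:visc} with datum $\mathcal R_\delta u_0^{n,\vartheta}$. It depends continuously on $\vartheta$ in $L^2(Q_T)$. Indeed, the difference $e$ of two solutions satisfies homogeneous boundary conditions, and $\tau$ is Lipschitz, so
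\[
\frac12\frac d{dt}\|e\|_{L^2}^2+\delta\|e_x\|_{L^2}^2\le C\|e\|_{L^2}\|e_x\|_{L^2}.
\]

For each $n$, \eqref{eq:chain} holds for $u^{n,\vartheta,\delta}$ for all $|\vartheta|\le2\theta_0$, provided $\delta$ is small enough. If not, take counterexamples with $\delta\to0$ and $\vartheta$ convergent. By Theorem \ref{th:MO} a subsequence converges in $L^1(Q_T)$. The failure of \eqref{eq:chain} is a closed condition, so the limit would violate \eqref{eq:chain}. We fix such a viscosity $\delta_n$ for each $n$, with $\delta_n$ strictly decreasing to $0$.

Consider the continuous functions
\[
f_i(\vartheta)=\Theta_i(u^{n,\vartheta,\delta_n}),\qquad|\vartheta|\le2\theta_0 .
\]
By the first line of \eqref{eq:chain}, the range of $f_n$ contains $[-\theta_0,\theta_0]$. If $f_i$ takes the values $\pm\theta_0$, then $f_{i-1}$ takes a value above $\theta_0$ and a value below $-\theta_0$, because $\mu\ge3$. By induction the range of $f_0$ contains $[-\theta_0,\theta_0]$.

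Let $(\theta_n)_{n\ge1}$ be dense in $[-\theta_0,\theta_0]$, and choose $\vartheta_n$ with $\Theta_0(u^{n,\vartheta_n,\delta_n})=\theta_n$. Set
\[
u_0^\delta=\mathcal R_\delta\,u_0^{n,\vartheta_n}\qquad\text{for }\delta_{n+1}<\delta\le\delta_n .
\]
Since $u_0^{n,\vartheta_n}\to u_0$ in $L^2$, this is a regularisation of $u_0$. Given $\theta\in[-\theta_0,\theta_0]$, take a subsequence along which $\theta_n\to\theta$. By Theorem \ref{th:MO}, a further subsequence of $u^{\delta_n}$ converges in $L^1(Q_T)$ to a thermodynamic entropy solution $u$ with datum $u_0$. It satisfies $\Theta_0(u)=\theta$, so different values of $\theta$ give different solutions. \qed

\end{document}
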